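\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{An elementary construction of outer automorphisms of the automorphism group of a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fullarton proved that the order of $\Out(\Aut(A_\Gamma))$ is unbounded as $A_\Gamma$ varies over right-angled Artin groups with trivial centre, and also over those with non-trivial centre. We give a short proof that uses only textbook facts about free products. For $G=(F_2\times\dots\times F_{n+1})*\Z^2$, exchanging inner automorphisms with partial conjugations embeds $(\Z/2)^n$ in $\Out(\Aut(\Z^k\times G))$ for every $k\geq 0$. The same group $G$ yields Fullarton's companion theorem on $\Out(\Out(A_\Gamma))$.
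\end{abstract}

\section{Overview}

The \emph{right-angled Artin group} $A_\Gamma$ of a finite simplicial graph $\Gamma$ has one generator for each vertex, subject to the relations that adjacent vertices commute. These groups include the free groups $F_r$ and the free abelian groups $\Z^r$, and the class is closed under direct and free products.

For $F_r$ and $\Z^r$, the automorphism group has very few outer automorphisms of its own. The group $\Out(\Aut(F_r))$ is trivial by Dyer--Formanek \cite{DF}, and $\Out(\GL(r,\Z))$ has order at most $4$ by Hua--Reiner \cite{HR}. Khramtsov \cite{Kh} and Bridson--Vogtmann \cite{BV} showed that $\Out(\Out(F_r))$ is trivial for $r\geq3$. Fullarton \cite[Theorem A]{Fu} discovered that, in contrast, $|\Out(\Aut(A_\Gamma))|$ can exceed any given bound, whether $A_\Gamma$ is required to have trivial or non-trivial centre. We reprove his theorem in the following form.

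\begin{maintheorem}\label{A}
For all $n\geq 2$ and $k\geq 0$, there is a right-angled Artin group $A_\Gamma$ with centre $\Z^k$ such that $(\Z/2)^n$ embeds in $\Out(\Aut(A_\Gamma))$.
\end{maintheorem}

His second theorem \cite[Theorem B]{Fu} says that the groups $\Out(\Out(A_\Gamma))$ have arbitrarily large finite subgroups. We obtain it along the way.

\begin{maintheorem}\label{B}
For all $n\geq 2$, there is a right-angled Artin group $A_\Gamma$ such that $(\Z/2)^n$ embeds in $\Out(\Out(A_\Gamma))$.
\end{maintheorem}

The original proof treats the two kinds of centre by separate methods. For non-trivial centre it computes a centraliser in an integer matrix group. For trivial centre it constructs special graphs and applies a theorem of Charney--Ruane--Stambaugh--Vijayan \cite{CRSV}. Bregman--Fullarton \cite[Section 4]{BF} later gave a shorter argument for trivial centre, using \emph{austere} graphs. They also showed that $\Out(\Out(A_\Gamma))$ can be infinite, which we do not reprove. All of these arguments rest on the theorem of Laurence \cite{La} and Servatius \cite{Se} that gives generators for $\Aut(A_\Gamma)$. The argument with austere graphs also needs arbitrarily large examples, which \cite{Fu} draws from the asymmetric cubic graphs of Baron--Imrich \cite{BI}.

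The proof below needs neither the Laurence--Servatius theorem nor any graph theory. We use a free product of two groups, whose automorphisms can be found directly from reduced words. A single construction then serves for every centre.

Several ideas are borrowed. Our automorphisms fix a complement to $\Inn(A_\Gamma)$ and are non-inner because they move $\Inn(A_\Gamma)$; this is the strategy of \cite{BF}, although the groups and the automorphisms are different. They are modelled on the classical exchange of left and right translations in the holomorph of a group. Caranti--Dalla Volta \cite{CD} perform that exchange one characteristic direct factor at a time, for finite perfect groups. Our observation is that it extends to the automorphism group of a free product. Lemmas \ref{direct} and \ref{free} are known: the first is an instance of the uniqueness of direct decompositions of centreless groups (compare \cite[3.3.8]{Ro}), and the second follows from work of Fouxe-Rabinovitch \cite{FR}. We prove both.

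\textbf{Outline of paper.} Section 2 introduces the examples, finds their automorphisms and deduces Theorem \ref{B}. Theorem \ref{A} is proved for $k=0$ in Section 3 and for $k\geq1$ in Section 4. Section 5 explains the link with holomorphs.

\section{Proof of Theorem B}

Fix $n\geq2$, let $I=\{2,\dots,n+1\}$, and put
\[ P=\prod_{i\in I}F_i,\qquad Q=\Z^2,\qquad G=P*Q, \]
where $F_i$ is free of rank $i$. Then $\Z^k\times G$ is a right-angled Artin group for each $k\geq0$. We compose maps from right to left, and write $\gamma_g$ for the inner automorphism $h\mapsto ghg^{-1}$ of $G$. We identify $(\Z/2)^n$ with the group of subsets of $I$ under symmetric difference $\triangle$.

\begin{lemma}\label{direct}
Every automorphism $\alpha$ of $P$ maps each $F_i$ onto itself.
\end{lemma}

\begin{proof}
The factor $F_i$ is the centraliser in $P$ of the other factors, so $\alpha(F_i)$ is also a centraliser. Commutation in $P$ is tested coordinatewise, so any centraliser is the direct product of its intersections with the factors. Since $\alpha(F_i)$ contains no $\Z^2$, it therefore lies in a single factor $F_j$. Likewise $\alpha^{-1}(F_j)$ lies in a single factor. It contains $F_i$, so it equals $F_i$. Comparing ranks gives $j=i$.
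\end{proof}

\textbf{The automorphisms of $G$.} We use two standard consequences of the uniqueness of reduced words in a free product \cite[Section 4.1]{MKS}.
\begin{itemize}
\item[(a)] If $X,Y\in\{P,Q\}$ and $gXg^{-1}\cap Y\neq1$, then $X=Y$ and $g\in X$. In particular, a non-trivial element of $G$ lies in at most one conjugate of a free factor.
\item[(b)] Two commuting elements of $G$ lie in a common cyclic subgroup, or in a common conjugate of $P$ or $Q$.
\end{itemize}
Let $K=\Aut(P)\times\Aut(Q)$ be the group of automorphisms of $G$ that map each of $P$ and $Q$ onto itself.

\begin{lemma}\label{free}
The group $G$ has trivial centre, and $\Aut(G)=\Inn(G)\rtimes K$.
\end{lemma}

\begin{proof}
If $\gamma_g\in K$, then $g\in P\cap Q=1$ by (a). So the centre of $G$ and the intersection $\Inn(G)\cap K$ are both trivial. It remains to show that each $\phi\in\Aut(G)$ lies in $\Inn(G)K$.

Non-trivial elements $x\in F_i$ and $y\in F_j$ with $i\neq j$ generate $\Z^2$, so by (b) one conjugate of a free factor contains both $\phi(x)$ and $\phi(y)$. By (a), either of $x$ and $y$ determines this conjugate. It is therefore the same for all such pairs, and so it contains $\phi(P)$. As $P$ is non-abelian, it is a conjugate of $P$. By (b), the group $\phi(Q)$ also lies in a conjugate of a free factor. That factor is $Q$, since otherwise the retraction $G\to Q$ would kill $\phi(G)$.

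After composing $\phi$ with an inner automorphism, we thus have $\phi(P)\leq P$ and $\phi(Q)\leq wQw^{-1}$ for some reduced word $w$. We may delete a final $Q$-syllable of $w$ and conjugate away an initial $P$-syllable. Then $w$ is empty, or begins in $Q$ and ends in $P$. In the second case, each non-trivial element of $wQw^{-1}$ is a reduced word of length greater than one that begins and ends in $Q$. No cancellation occurs when such words alternate with non-trivial elements of $P$, so $\langle P,wQw^{-1}\rangle\cap Q=1$. This is impossible because $\phi$ is onto. Hence $w=1$. Applying the retractions onto $P$ and $Q$ to $G=\langle\phi(P),\phi(Q)\rangle$ now gives $\phi(P)=P$ and $\phi(Q)=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lemma \ref{free} gives $\Out(G)\cong K=\Aut(P)\times\GL(2,\Z)$. For $S\subseteq I$ and $\alpha\in\Aut(P)$, Lemma \ref{direct} lets us define $\epsilon_S(\alpha)=\pm1$ as the determinant of $\alpha$ on the abelianisation of $\prod_{i\in S}F_i$. The maps
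\[ (\alpha,\beta)\mapsto(\alpha,\epsilon_S(\alpha)\beta) \]
give an action of $(\Z/2)^n$ on $K$ by automorphisms. If $i\in S$, then $\epsilon_S$ takes the value $-1$ on the inversion of a basis element of $F_i$. So for non-empty $S$ the map does not preserve the normal subgroup $\Aut(P)\times1$, and is not inner.
\end{proof}

\section{Proof of Theorem A: trivial centre}

For $x\in P$, let $c_x\in K$ act as $\gamma_x$ on $P$ and as the identity on $Q$, and put
\[ \rho_x=\gamma_x^{-1}c_x. \]
Thus $\rho_x$ is the partial conjugation that fixes $P$ pointwise and sends each $q\in Q$ to $x^{-1}qx$. Evaluating on $P$ and on $Q$ shows that, for $x,y\in P$ and $\psi\in K$,
\begin{equation}\label{rho}
\rho_x\rho_y=\rho_{xy},\qquad \rho_x\gamma_y=\gamma_y\rho_x,\qquad \psi\rho_x\psi^{-1}=\rho_{\psi(x)}.
\end{equation}
These identities will allow us to exchange $\gamma_x$ with $\rho_x$, independently on each factor $F_i$.

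\begin{proof}[Proof of Theorem \ref{A} for $k=0$]
For $S\subseteq I$, define a homomorphism $f_S\colon G\to\Aut(G)$ by
\[
f_S(x)=\begin{cases}
\rho_x & \text{if $x\in F_i$ with $i\in S$,}\\
\gamma_x & \text{if $x\in F_i$ with $i\notin S$, or if $x\in Q$.}
\end{cases}
\]
It is well defined because, by the first two identities in \eqref{rho}, it is a homomorphism on each factor and the images of distinct $F_i$ commute. The third identity and Lemma \ref{direct} give $f_S(\psi(g))=\psi f_S(g)\psi^{-1}$ for $\psi\in K$, first for $g$ in $Q$ or some $F_i$, and hence for all $g\in G$. By Lemma \ref{free}, the formula
\[ \theta_S(\gamma_g\psi)=f_S(g)\psi\qquad(g\in G,\ \psi\in K) \]
therefore defines an endomorphism of $\Aut(G)$.

Let $x\in F_i$. If $i\notin S$, then $\theta_S$ fixes $\gamma_x$ and $c_x$, and so fixes $\rho_x$. If $i\in S$, then $\theta_S$ exchanges $\gamma_x$ and $\rho_x$, because
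\[ \theta_S(\rho_x)=\theta_S(\gamma_x^{-1}c_x)=\rho_x^{-1}c_x=\rho_x^{-1}\gamma_x\rho_x=\gamma_x. \]
Also $\theta_S$ fixes $K$ pointwise and fixes $\gamma_q$ for $q\in Q$. So $\theta_S\theta_T=\theta_{S\triangle T}$ holds on a generating set, and hence everywhere. Since $\theta_\emptyset$ is the identity, the $\theta_S$ give an action of $(\Z/2)^n$ on $\Aut(G)$ by automorphisms.

Finally, suppose that $i\in S$, and take $1\neq x\in F_i$. Then $c_x$ is a non-trivial element of $K$, so $\theta_S(\gamma_x)=\gamma_x^{-1}c_x$ is not in $\Inn(G)$. As $\Inn(G)$ is normal in $\Aut(G)$, the automorphism $\theta_S$ is not inner. Hence $(\Z/2)^n$ embeds in $\Out(\Aut(G))$.
\end{proof}

\section{Proof of Theorem A: non-trivial centre}

We now lift the $\theta_S$, using the standard triangular form of the automorphisms of $\Z^k\times G$ (compare \cite[Proposition 3.2]{Fu}).

\begin{proof}[Proof of Theorem \ref{A} for $k\geq1$]
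The centre of $\Z^k\times G$ is $\Z^k$, and every automorphism preserves it. So the automorphisms are exactly the maps
\[ (M,\lambda,\phi)\colon(z,g)\mapsto(Mz+\lambda(g),\phi(g)), \]
where $M\in\GL(k,\Z)$, $\lambda\in\Hom(G,\Z^k)$ and $\phi\in\Aut(G)$. They compose by the rule
\[ (M,\lambda,\phi)(M',\lambda',\phi')=(MM',\,M\lambda'+\lambda\circ\phi',\,\phi\phi'). \]
All $\gamma_g$ and $\rho_x$ act trivially on the abelianisation of $G$, so $\lambda\circ\theta_S(\phi')=\lambda\circ\phi'$. Hence the maps
\[ (M,\lambda,\phi)\mapsto(M,\lambda,\theta_S(\phi)) \]
give an action of $(\Z/2)^n$ on $\Aut(\Z^k\times G)$ by automorphisms. If one of them is inner, then the last coordinate shows that $\theta_S$ is inner, so $S=\emptyset$.
\end{proof}

\section{Holomorphs and the limits of the construction}

\textbf{Left and right translations.} The subgroup of $\Aut(G)$ generated by $\Aut(P)$ and the $\gamma_x$ with $x\in P$ is the holomorph $P\rtimes\Aut(P)$. In its usual action on the set $P$, the element $\gamma_x$ is the left translation $y\mapsto xy$, and $\rho_x$ is the right translation $y\mapsto yx^{-1}$. On this subgroup, $\theta_S$ is conjugation by the permutation of $P$ that inverts the coordinates in $S$. This is the exchange that appears in \cite{CD}.

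\textbf{Infinite groups.} Fullarton \cite[Section 5]{Fu} asks whether $\Out(\Aut(A_\Gamma))$ can be infinite. Our construction produces only finite subgroups, and does not answer that question.

\end{document}
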